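\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=154mm,textheight=235mm,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\hf}{\mathfrak h}
\newcommand{\gf}{\mathfrak g}
\newcommand{\ext}{{\rm ext}}
\newcommand{\ii}{{\mathsf i}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\dive}{div}

\title[The second exterior Robin eigenvalue without convexity]{The disk maximizes the second exterior Robin eigenvalue among simply-connected planar domains of fixed area}
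\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, among bounded simply-connected smooth planar domains of a given area, the disk maximizes the second eigenvalue of the Robin Laplacian on the exterior, for every value of the boundary parameter. It is the only maximizer whenever its second eigenvalue is negative. This settles the fixed-area conjecture of Krej\v{c}i\v{r}\'{\i}k and Lotoreichik, who recently proved it for convex domains. The main step extends trial functions from the exterior of the convex hull into a pocket of arbitrary shape, at a cost controlled by the area of the pocket. It rests on a Gauss--Bonnet inequality for a viscous eikonal equation.
\end{abstract}
\maketitle

\section{Introduction and main result}

For the Robin Laplacian with a positive boundary parameter, the ball minimizes the lowest eigenvalue among bounded domains of a given volume \cite{Bossel,Daners}. For a negative parameter one looks for maximizers, and the topology of the domain starts to matter: an annulus can have a larger lowest eigenvalue than the disk of the same area \cite{FK}. For the second eigenvalue of a bounded domain, Freitas and Laugesen \cite{FLS,FLW} proved the maximality of the ball in bounded intervals of the parameter.

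A negative parameter also creates bound states outside an obstacle. Let $\Omega\subset\R^2$ be a bounded simply-connected smooth domain and let $\Omega^\ext=\R^2\setminus\overline\Omega$. The Robin Laplacian on $\Omega^\ext$ has essential spectrum $[0,\infty)$. Its second min--max level
\begin{equation}\label{eq:minmax}
\lambda_2^\alpha(\Omega^\ext)=\inf_{\substack{\mathcal L\subset H^1(\Omega^\ext)\\ \dim\mathcal L=2}}\ \sup_{0\ne u\in\mathcal L}
\frac{\int_{\Omega^\ext}|\nabla u|^2+\alpha\int_{\p\Omega}|u|^2}{\int_{\Omega^\ext}|u|^2}
\end{equation}
is the second negative eigenvalue if there is one, and is zero otherwise.

Krej\v{c}i\v{r}\'{\i}k and Lotoreichik showed that the disk maximizes the first exterior eigenvalue at fixed area, first among convex domains \cite{KL18} and then among simply-connected ones \cite{KL20}. In \cite[Conjecture~1.2\,(a)]{KL24} they conjectured the same for the second eigenvalue. For convex domains, comparisons with a disk were obtained under a pointwise bound on the curvature \cite{EL22}, at fixed elastic energy \cite{KL24}, and recently at fixed area \cite{KL26}. The last paper leaves the removal of convexity as an open problem. For a general simply-connected domain, information was available at the two ends of the range of $\alpha$. The exterior Weinstock inequality \cite{BGGLP} controls the coupling at which the second eigenvalue appears, and the asymptotics of \cite{PP} describe a fixed domain as $\alpha\to-\infty$.

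We prove the fixed-area conjecture in full.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded simply-connected domain with smooth boundary, and let $\cB_R$ be a disk of radius $R$ with $|\cB_R|=|\Omega|$. Then
\begin{equation}\label{eq:main}
\lambda_2^\alpha(\Omega^\ext)\le\lambda_2^\alpha(\cB_R^\ext)\qquad\text{for all }\alpha\in\R.
\end{equation}
For $\alpha<-1/R$ the inequality is strict unless $\Omega$ is a disk.
\end{theorem}

The proof in \cite{KL26} uses global parallel coordinates, which exist only outside a convex set. We use its trial functions outside the convex hull $K$ of $\Omega$, and we must continue them into the \emph{pockets} between $\p K$ and $\p\Omega$. The exponentially growing continuation, familiar from \cite{GS,DK}, lowers the energy wherever the trial function is not small. A trial function for the second eigenvalue may, however, vanish at the mouth of a pocket. The cost of this continuation is then exponential in the depth of the pocket.

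We construct another continuation, whose cost is essentially the \emph{area} of the pocket (Proposition~\ref{prop:pocket}). This is the amount that the area constraint allows us to spend. The boundary values of the continuation depend on an intrinsic distance in the pocket, and its energy is bounded by applying the Gauss--Bonnet formula to its own level sets. This use of the formula extends the classical one for parallel curves \cite{PW,Hartman}. We combine it with the logarithmic transformation of \cite{Varadhan} and a divergence identity in the spirit of the entropies of \cite{JK}. Orthogonality comes from a degree argument, as in \cite{Hersch}. Moderate couplings are treated separately by conformal transplantation, in the tradition of \cite{Weinstock,FLS}. Both methods give explicit ranges of $\alpha$, and these ranges cover all $\alpha<-1/R$.

\subsection*{Structure of the paper}
Section~\ref{sec:disk} collects bounds for the disk and a variational criterion. Section~\ref{sec:conformal} treats moderate couplings. The Gauss--Bonnet inequality is proved in Section~\ref{sec:GB} and applied to pockets in Section~\ref{sec:pockets}. Section~\ref{sec:estimates} estimates the form on the resulting trial functions. Section~\ref{sec:proof} completes the proof and discusses its consequences and hypotheses.

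\section{Useful bounds for the disk and a variational criterion}\label{sec:disk}

Put
\[
\beta(x)=-\frac{xK_1'(x)}{K_1(x)}=1+\frac{xK_0(x)}{K_1(x)},\qquad x>0,
\]
where $K_0,K_1$ are the modified Bessel functions. By \cite[Proposition~2.4]{KL24}, $\lambda_2^\alpha(\cB_R^\ext)=0$ for $\alpha\ge-1/R$, and then \eqref{eq:main} is trivial. From now on $a:=-\alpha>1/R$. In this range
\begin{equation}\label{eq:ak}
\lambda_2^\alpha(\cB_R^\ext)=-k^2,\qquad\text{where $k>0$ solves}\quad aR=\beta(kR).
\end{equation}

\begin{lemma}\label{lem:bessel}
For all $x>0$,
\begin{gather}
\frac3{8x+8}<\beta(x)-x-\frac12<\frac3{8x+6},\label{eq:beta}\\
\beta(x)-x\beta'(x)>\frac12+\frac9{2(8x+6)}-\frac9{(8x+6)^2}>\frac12.\label{eq:betaprime}
\end{gather}
\end{lemma}
\begin{proof}
Bessel's equation gives $x\beta'=\beta^2-x^2-1$. Hence $y=\beta-x-\frac12$ solves $xy'=(2x+1)y+y^2-\frac34$, and $y\to0$ as $x\to\infty$. For $\tilde y=3/(8x+8)$ and $\tilde y=3/(8x+6)$, the residual $\varrho=x\tilde y'-(2x+1)\tilde y-\tilde y^2+\frac34$ equals $15/(8x+8)^2$ and $-12x/(8x+6)^2$, respectively. We have
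\[
x(\tilde y-y)'=(2x+1+y+\tilde y)(\tilde y-y)+\varrho,\qquad 2x+1+y+\tilde y>x.
\]
If $\tilde y-y$ vanished or had the sign of $\varrho$ at some point, it would grow exponentially beyond that point. This proves \eqref{eq:beta}. Then \eqref{eq:betaprime} follows from $\beta-x\beta'=\frac54-2xy-y^2$.
\end{proof}

Let $\Omega$ be smooth or polygonal, and define the shifted form
\[
\hf[u]=\int_{\Omega^\ext}\bigl(|\nabla u|^2+k^2|u|^2\bigr)-a\int_{\p\Omega}|u|^2,\qquad u\in H^1(\Omega^\ext).
\]
The trace operator is compact, so the quotient of the first integral by the second has a sequence of eigenvalues $\mu_1<\mu_2\le\dots$. The first eigenfunction $\psi$ is positive in $\Omega^\ext$ and, by Hopf's lemma, on the smooth part of $\p\Omega$. We have
\begin{equation}\label{eq:criterion}
\int_{\p\Omega}u\psi=0\quad\Longrightarrow\quad(\mu_2-a)\int_{\p\Omega}|u|^2\le\hf[u].
\end{equation}
If $\mu_2<a$, then $\hf$ is negative definite on the span of the first two eigenfunctions, and \eqref{eq:minmax} gives $\lambda_2^\alpha(\Omega^\ext)<-k^2$. Our task is therefore to show that $\mu_2<a$ when $\Omega$ is not a disk.

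\section{Conformal trial functions for moderate coupling}\label{sec:conformal}

Let $\Psi(w)=cw+O(1)$ map $\{|w|>1\}$ conformally onto $\Omega^\ext$. Here $c>0$ is the logarithmic capacity of $\overline\Omega$.

\begin{proposition}\label{prop:moderate}
If $\Omega$ is smooth and not a disk, and $kc\le1.45$, then $\mu_2<a$.
\end{proposition}
\begin{proof}
Write $\Psi'=cb^2$ with $b=1+O(w^{-2})$, and put $E=b^2-1$. Area integrals in this proof are over $\{|w|>1\}$, and $\|\cdot\|$ is the $L^2$-norm on the unit circle. Gronwall's area formula reads
\[
\int|E|^2=\pi\sigma^2,\qquad \sigma:=\sqrt{1-R^2/c^2}\in(0,1).
\]
Let $m=kc$, $\beta=\beta(m)$ and $\eta(r)=rK_1(mr)/K_1(m)$. Then $0<\eta\le1$ on $[1,\infty)$, $\eta'(1)=1-\beta$ and $\eta''-\eta'/r=m^2\eta$. Define $u$ by
\[
u(\Psi(w))=\eta(|w|)f(w),\qquad f(w)=z+1/w,
\]
with $z\in\C$ chosen so that $\int_{\p\Omega}u\psi=0$. Integration by parts shows that both $\eta$ and $\eta/w$ give the value $2\pi\beta$ to the form $\int(|\nabla\cdot|^2+m^2|\cdot|^2)$, and they are orthogonal for it. On each circle, $|f|^2$ contains only the frequencies $0,\pm1$, so it is orthogonal to $\Rea E$. Also, $h=f\cdot(b-1)=O(w^{-2})$ is orthogonal to $f$ on the unit circle. Since $|b|^4=1+2\Rea E+|E|^2$ and $fb=f+h$, we obtain
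\begin{equation}\label{eq:conformal}
\hf[u]=I-ac\|h\|^2-2\pi(ac-\beta)(1+|z|^2),\qquad I:=m^2\int\eta^2|fE|^2.
\end{equation}

For $m\le1.45$, Lemma~\ref{lem:bessel} gives
\begin{equation}\label{eq:numbers}
m^2\le\beta\le2.121,\qquad 0<m-(\beta-1)\le0.347,\qquad m+(\beta-1)\le1.215\,\beta,
\end{equation}
and $\beta(x)-x\beta'(x)>0.726>0.34\,\beta$ on $(0,m]$. Integrating the derivative of $\tau\mapsto\tau\beta(m/\tau)$ from $1$ to $c/R$, we get
\begin{equation}\label{eq:gain}
ac-\beta>\beta\theta\sigma^2,\qquad\theta:=0.34\,\frac{(1-\sigma^2)^{-1/2}-1}{\sigma^2}.
\end{equation}

We bound $I$ in two ways. First, $|f|^2\le2(1+|z|^2)$ gives
\begin{equation}\label{eq:I1}
I\le2\pi\beta\sigma^2(1+|z|^2).
\end{equation}
Second, $fE=h(b+1)$ and $|b+1|^2\le\frac53|b|^2+\frac52\le\frac{25}6+\frac53|E|$. From $h=O(w^{-2})$ and $(K_1^2-K_0^2)'=-2K_1^2/x$ we find
\[
\int\eta^2|h|^2\le\|h\|^2\int_1^\infty\frac{\eta^2}{r^3}\dd r=\frac{m^2-(\beta-1)^2}{2m^2}\|h\|^2.
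\]
Carleman's inequality \cite{Carleman} states that $\int_{|\zeta|<1}|\tilde h|^4\le\|\tilde h\|^4/4\pi$ for $\tilde h$ in the Hardy space $H^2$ of the disk. With $\tilde h(\zeta)=h(1/\zeta)/\zeta$ it gives $\int|h|^4\le\|h\|^4/4\pi$, and hence $\int|h|^2|E|\le\frac\sigma2\|h\|^2$. By \eqref{eq:numbers},
\begin{equation}\label{eq:I2}
I\le\bigl(0.88+\tfrac56\sigma\bigr)\beta\|h\|^2.
\end{equation}
Apply \eqref{eq:I1} to $\theta I$ and, if $\theta<1$, apply \eqref{eq:I2} to $(1-\theta)I$. By \eqref{eq:conformal} and \eqref{eq:gain}, we have $\hf[u]<0$ provided that $(1-\theta)(0.88+\frac56\sigma)\le1+\theta\sigma^2$, that is,
\[
\Theta(\sigma):=\theta\cdot\bigl(0.88+\tfrac56\sigma+\sigma^2\bigr)\ge\tfrac56\sigma-0.12.
\]
The function $\Theta$ is convex, because its Taylor coefficients are positive. We have $\Theta(0.54)=0.3556\ldots$ and $\Theta'(0.54)=0.8147\ldots$, so that $\Theta(\sigma)\ge0.81\sigma-0.09>\frac56\sigma-0.12$ on $(0,1)$. Now use \eqref{eq:criterion}.
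\end{proof}

\section{An energy bound from the Gauss--Bonnet formula}\label{sec:GB}

Let $D$ be a bounded Jordan domain with piecewise smooth boundary, outer normal $n$ and tangential derivative $\p_s$. Its boundary curvature is a signed measure $\kappa_D$ of total mass $2\pi$. For a function $v$, let $\varkappa=\dive(\nabla v/|\nabla v|)$, and let $\angle_v\in[0,\pi]$ be the angle between $\nabla v$ and $n$ on $\p D$. If $l$ is a regular value of $v$ and of $v|_{\p D}$, the Gauss--Bonnet formula for $\{v<l\}$ reads
\begin{equation}\label{eq:GB}
\int_{\{v=l\}}\varkappa=2\pi\bigl(\chi(\{v<l\})-1\bigr)+\kappa_D(\{v>l\})-\sum_{\p D\cap\{v=l\}}\angle_v,
\end{equation}
where $\chi$ is the Euler characteristic. We set
\[
G(\varsigma)=\sqrt{1-\varsigma^2}+\varsigma\arcsin\varsigma,\qquad0\le\varsigma\le1,
\]
so that $G'=\arcsin$.

\begin{lemma}\label{lem:GB}
Let $\p D$ be smooth. Let $\lambda>0$ and $w$ be Lipschitz near $\overline D$, with $|\nabla w|\le\lambda$, and let $w$ be $C^1$ near all but finitely many points of $\p D$. Then there is a Lipschitz function $\varphi$ such that $0<\varphi\le e^w$ and $|\nabla\varphi|\le\lambda\varphi$ in $D$, $\varphi=e^w$ on $\p D$, and
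\begin{multline}\label{eq:energy}
\int_D\bigl(|\nabla\varphi|^2+\lambda^2\varphi^2+\varphi\nabla\varphi\cdot\nabla\log\lambda\bigr)\\
\le\int_{\p D}e^{2w}\lambda\,G\Bigl(\frac{|\p_sw|}\lambda\Bigr)\dd s-\frac12\int_{\p D}e^{2w}\dd\kappa_D+\pi\min_{\p D}e^{2w}.
\end{multline}
\end{lemma}
\begin{proof}
After mollifying $w$ and $\lambda$ and adding a small constant to $\lambda$, we may assume that both are smooth and that $|\nabla w|<\lambda$ on $\overline D$. The general case follows by compactness and weak lower semicontinuity.

For small $\eps>0$ solve $\eps^2\Delta U=\lambda^2U$ with $U=e^{w/\eps}$ on $\p D$. Put $v=\eps\log U$, $\varphi=e^v$ and $q=|\nabla v|/\lambda$. Then
\[
\eps\Delta v=\lambda^2(1-q^2).
\]
For small $\eps$ the function $e^{w/\eps}$ is a supersolution, so $v\le w$. The same holds with $w$ replaced by $w_1=w+\delta\zeta(r/\delta)\p_nw$. Here $r$ is the distance to $\p D$, and $\zeta$ is smooth with compact support, $\zeta(0)=0$, $\zeta'(0)=1$ and $-\delta_1\le\zeta'\le1$. Indeed, $|\nabla w_1|<\lambda$ if first $\delta_1$ and then $\delta$ are small. Since $w_1=v$ and $\p_nw_1=0$ on $\p D$, we conclude that $\p_nv\ge0$.

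Where $q\ne0$, we have $|\nabla v|\varkappa=\Delta v-\nabla v\cdot\nabla\log|\nabla v|$. The field $Y=\varphi^2(1-\log q)\nabla v$ therefore satisfies
\[
\dive Y=\lambda^2\varphi^2\Bigl(2q^2(1-\log q)+\frac{q^2-1}\eps\log q\Bigr)+\varphi^2|\nabla v|\varkappa+\varphi\nabla\varphi\cdot\nabla\log\lambda.
\]
Since $2q^2-2\log q\ge q^2+1$ and $(q^2-1)\log q\ge(q-1)^2$, we obtain for $\eps<\frac12$
\begin{equation}\label{eq:divY}
\dive Y\ge|\nabla\varphi|^2+\lambda^2\varphi^2+\varphi\nabla\varphi\cdot\nabla\log\lambda+\Bigl(\frac1\eps-2\Bigr)(|\nabla\varphi|-\lambda\varphi)^2+\varphi^2|\nabla v|\varkappa.
\end{equation}
We set the last term equal to zero at critical points, so the right-hand side is bounded. To integrate across these points, replace $\log q$ by $\log\max\{q,q_0\}$ in $Y$. The new field is Lipschitz and its normal component on $\p D$ is not larger. It still satisfies \eqref{eq:divY} for small $q_0$, since on $\{q\le q_0\}$ its divergence is at least $\lambda^2\varphi^2(1-\log q_0)(1-q_0^2)/\eps$.

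The function $U$ is subharmonic and $D$ is simply connected, so the components of $\{v<l\}$ are simply connected. Thus $\chi(\{v<l\})\ge1$ for regular values $l>\min v$. Multiply \eqref{eq:GB} by $e^{2l}$ and integrate over $l>\min v$. Sard's theorem and the coarea formula give
\[
\int_D\varphi^2|\nabla v|\varkappa\ge\frac12\int_{\p D}e^{2w}\dd\kappa_D-\pi\min_{\overline D}\varphi^2-\int_{\p D}e^{2w}\angle_v\,|\p_sw|\dd s.
\]
Put $\varsigma=|\p_sw|/\lambda<1$ and $\nu=\p_nv/\lambda\ge0$, so that $q^2=\nu^2+\varsigma^2$ on $\p D$. Then
\[
Y\cdot n+e^{2w}\angle_v|\p_sw|\le e^{2w}\lambda\bigl(\nu(1-\log q)+\varsigma\arctan(\varsigma/\nu)\bigr)\le e^{2w}\lambda G(\varsigma),
\]
because the $\nu$-derivative of the middle bracket is $-\log q$. Integrating \eqref{eq:divY} now yields \eqref{eq:energy}, with the additional term $(\frac1\eps-2)\int(|\nabla\varphi|-\lambda\varphi)^2$ on the left. Hence the functions $\varphi$ are bounded in $H^1(D)$ as $\eps\to0$, and every weak limit has the required properties.
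\end{proof}

\section{Pockets, cuts and an extension controlled by the area}\label{sec:pockets}

In this section and the next, $\Omega$ is a simple polygon whose convex hull $K$ has perimeter $2\pi$. In particular, $R<1$. Let $s\in\R/2\pi\mathbb Z$ be the arclength on $\p K$. For a point outside $K$, we denote by $t$ its distance to $K$ and by $s$ the parameter of its nearest point. Fix $\gamma>0$.

\subsection{The geometric setting}
The \emph{pockets} $P_j$ are the components of $\operatorname{int}K\setminus\overline\Omega$. Each is a simple polygon, bounded by an arc $\Gamma_j\subset\p\Omega$ and a segment of $\p K$ of length less than $\pi$, called its \emph{lid}. Let $S_j$ be the union of $P_j$, its lid and the half-strip erected on the lid outside $K$. The $S_j$ are disjoint. On $S_j$ we use Cartesian coordinates $(s,y)$, where $y=-t$ in the half-strip and $y>0$ in the pocket, and we call the $y$-direction vertical. A pocket may extend sideways beyond its lid. We put
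\[
\Phi=e^{-\gamma t}\ \text{outside }K,\qquad\Phi=e^{\gamma y}\ \text{in }S_j.
\]

With its path metric, $\overline{S_j}$ is a CAT(0) space. Shortest paths to a convex subset are therefore unique and depend continuously on the starting point \cite[Sections~II.1--II.2]{BH}. The distance $d$ from a geodesic ray is piecewise either affine or a constant plus the distance from a vertex. Away from the ray and the vertices, $d$ is $C^1$ and $|\nabla d|=1$. Moreover, $\p_nd\ge0$ on that part of the boundary, because shortest paths arrive from within $\overline{S_j}$.

To each $q\in\p\Omega$ we attach a \emph{cut}. If $q\in\p K$, it is a normal ray of $K$ at $q$. If $q\in\Gamma_j$, it is the shortest path in $\overline{S_j}$ from $q$ to the level $y=-1$, continued vertically to infinity. Outside $K$ the coordinate $s$ has a constant value $s_0(q)$ along the cut. The map $s_0\colon\p\Omega\to\R/2\pi\mathbb Z$ is continuous and has degree one.

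Fix $q$. A \emph{piece} $D$ is either an $S_j$ not divided by the cut, or the part of the divided $S_j$ on one side of the cut. In the second case the cut counts as one of the two \emph{sides} of $D$, and $D$ may have bounded components where the cut touches $\Gamma_j$. Write $P_D=D\cap\{y>0\}$, and let $\Gamma_D$ be the closure of $\p D\cap\{y>0\}$. Outside $K$ put $x=s-s_0\in[0,2\pi]$, and extend $x$ to each piece as a Cartesian coordinate. The lid of $D$ is then an interval $[x_-,x_+]\subset[0,2\pi]$, possibly degenerate.

Let $d_\pm$ be the intrinsic distances from the sides of $D$ at $x_\pm$, and define
\begin{equation}\label{eq:X}
X=\min\{x_-+d_-,\pi\}+\max\{x_+-d_+,\pi\}-\pi.
\end{equation}
At each point, at most one of the first two terms differs from $\pi$. Thus $X=x$ in the half-strip, and $|\nabla X|=1$ where $X\ne\pi$. Put
\[
g(x)=2\sin\frac x2,\qquad c_D=\min\{g(x_-),g(x_+)\},\qquad f=g-c_D.
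\]
On the range of $X$, the function $f$ is non-negative and concave, with its maximum at $\pi$. We also set
\[
\xi=\frac{f'}f,\qquad\lambda=\sqrt{\gamma^2+\xi^2},\qquad F=f(X),\qquad\bar\varphi=F\min\{1,\Phi\},
\]
and
\[
\gf_D[u]=\int_D\bigl(|\nabla u|^2+\gamma^2u^2\bigr)-\gamma\int_{\Gamma_D}u^2.
\]
If the cut is a side of $D$, then $c_D=0$ and $F$ vanishes on the cut.

\subsection{The extension}

\begin{proposition}\label{prop:pocket}
There is a non-negative Lipschitz function $\varphi\in H^1(D)$ with $\varphi=\bar\varphi$ on $\p D$, $|\nabla\varphi|\le\lambda(X)\varphi$, and
\begin{equation}\label{eq:pocket}
\gf_D[\varphi]\le\frac1{2\gamma}\int_{x_-}^{x_+}g'^2\dd x+|P_D|+\frac{\epsilon_D}{8\gamma^2},
\end{equation}
where $\epsilon_D=1$ if $x_-<\pi<x_+$, and $\epsilon_D=0$ otherwise.
\end{proposition}

The first term on the right is the value of the form on $g(x)e^{-\gamma t}$ when the pocket is absent.

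\begin{proof}
We treat each component of $D$ separately and write the proof for an unbounded one, again called $D$. For a bounded component, the same computation applies with all terms involving $x_\pm$ omitted, and the resulting bound is its area. Put $\Gamma=\Gamma_D$, $P^*=P_D\cap\{X\ne\pi\}$ and $\varsigma=|\p_sX|$ on $\Gamma$. Let
\[
\vartheta=\arctan\frac\xi\gamma,\qquad N=\frac{f^2}{2\gamma}(\xi-\gamma\vartheta).
\]
Then $N$ has the sign of $f'$ and extends by zero to the zeros of $f$. On $D$ and $\Gamma$, the functions $\xi,\lambda,\vartheta$ are evaluated at $X$.

\emph{Step 1: a geometric identity.} We claim that
\begin{equation}\label{eq:geom}
\frac12\int_\Gamma F^2\dd\kappa_D-\frac\pi4\sum_\pm f(x_\pm)^2
=\int_\Gamma F^2|\xi|G(\varsigma)\dd s-\frac\pi2\int_{x_-}^{x_+}f|f'|\dd x-\frac12\int_{P^*}(f^2)''(X).
\end{equation}
Truncate the half-strip at a fixed height. By \eqref{eq:X}, $F^2$ is a constant plus a sum of at most two terms $\Psi(d)$, with $d=d_\pm$ and $\Psi$ non-decreasing of class $C^{1,1}$. The gradients of these terms are non-zero on disjoint sets. Each set $\{d<l\}$ retracts along shortest paths onto an arc of the corresponding side, so its Euler characteristic is one. Apply \eqref{eq:GB} to $d$, for which $\varkappa=\Delta d$, multiply by $\Psi'(l)$ and integrate. The coarea formula and the divergence theorem give
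\[
\int_{\p D}\Psi(d)\dd\kappa_D-2\pi\Psi(0)=\int_{\p D}\Psi'(d)\bigl(\angle_d\sin\angle_d+\cos\angle_d\bigr)\dd s-\int_D\Psi''(d).
\]
On $\Gamma$ off the cut we have $\angle_d\le\pi/2$, so the bracket equals $G(|\p_sd|)$. On the cut, $\Psi'(d)=0$. Subtracting the same identity for the rectangle $D\cap\{y<0\}$ gives \eqref{eq:geom}.

\emph{Step 2: construction of $\varphi$.} Exhaust $D$ by smooth Jordan domains $D_i\Subset D$, obtained by truncating at height $i$, moving the edges slightly inwards and rounding the vertices. Apply Lemma~\ref{lem:GB} on $D_i$ with $w=\log\bar\varphi$ and $\lambda=\lambda(X)$, and call the result $\varphi_i$. Since $\log\lambda+\ii\vartheta=\log(\gamma+\ii\xi)$, we have $|\nabla\log\lambda+\nabla^\perp\vartheta|=|\xi'||\nabla X|/\lambda$, where $\perp$ is either rotation by a right angle. Also $|\xi'|-\xi^2=-f''/f\ge0$. Hence
\[
-\xi^2\varphi_i^2-\varphi_i\nabla\varphi_i\cdot\nabla\log\lambda\le\varphi_i\nabla\varphi_i\cdot\nabla^\perp\vartheta-\bar\varphi^2\,\frac{f''}f(X)\,\mathbf 1_{\{X\ne\pi\}}.
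\]
The first term on the right is a Jacobian, with integral $\pm\frac12\oint_{\p D_i}\bar\varphi^2\dd\vartheta$. In the pocket, $\bar\varphi^2\dd\vartheta=(f^2\vartheta')(X)\dd X$ is exact, with a bounded coefficient, and on the vertical sides $\dd X=0$. For the appropriate choice of $\perp$, the integral therefore tends to $\frac12\int_{x_-}^{x_+}f^2\vartheta'\dd x$.

Extend $\varphi_i$ by $\bar\varphi$ to $D$. The gradients are dominated by $\lambda\bar\varphi$, which is bounded and decays exponentially. A subsequence thus converges, locally uniformly and weakly in $H^1$, to a function $\varphi$ with the stated boundary values and gradient bound. The boundary integrands in \eqref{eq:energy} are bounded and converge off the vertices, and $\min_{\p D_i}\bar\varphi\to0$. The vertical side at $x_\pm$ contributes
\[
\frac{f^2}{2\gamma}\lambda G(\gamma/\lambda)=\frac\pi4f^2+|N|.
\]
Consequently,
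\begin{multline}\label{eq:step2}
\gf_D[\varphi]\le\int_\Gamma F^2\bigl(\lambda G(|\xi|\varsigma/\lambda)-\gamma\bigr)\dd s-\frac12\int_\Gamma F^2\dd\kappa_D+\sum_\pm\Bigl(\frac\pi4f^2+|N|\Bigr)(x_\pm)\\
+\int_{x_-}^{x_+}\Bigl(\frac{f^2\vartheta'}2-\frac{ff''}{2\gamma}\Bigr)\dd x-\int_{P^*}(ff'')(X).
\end{multline}

\emph{Step 3: the boundary integrand.} After \eqref{eq:geom} is inserted into \eqref{eq:step2}, the integrand on $\Gamma$ becomes $F^2j(\varsigma)$, where
\[
j(\varsigma)=\lambda G(|\xi|\varsigma/\lambda)-\gamma-|\xi|G(\varsigma).
\]
The derivative $j'(\varsigma)=|\xi|\bigl(\arcsin(|\xi|\varsigma/\lambda)-\arcsin\varsigma\bigr)$ is non-increasing, and $j(1)=j'(1)=-|\xi|(\frac\pi2-|\vartheta|)$. So $j(\varsigma)\le-|\xi|(\frac\pi2-|\vartheta|)\varsigma\le0$. Along $\Gamma$ the function $X$ takes every value in $[x_-,x_+]$, whence
\[
\int_\Gamma F^2j(\varsigma)\dd s\le\int_{x_-}^{x_+}\Bigl(ff'\vartheta-\frac\pi2f|f'|\Bigr)\dd x.
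\]
Collecting the terms and integrating by parts, we obtain
\[
\gf_D[\varphi]\le\frac1{2\gamma}\int_{x_-}^{x_+}f'^2\dd x+\int_{P^*}f'(X)^2+(|N|+N)(x_-)+(|N|-N)(x_+).
\]
Here $f'^2=g'^2\le1$. If $\epsilon_D=0$, then $f$ is monotone on $[x_-,x_+]$ with minimum zero, and both endpoint terms vanish. If $\epsilon_D=1$, only the endpoint nearer to $\pi$ contributes. Its distance from $\pi$ is less than $\pi/2$, so $f'^2\le\frac12$ there. The inequality $\tau-\arctan\tau\le\tau^2/4$ for $\tau\ge0$ then gives $2|N|\le f'^2/4\gamma^2\le1/8\gamma^2$.
\end{proof}

We now restore the constant $c_D$ and define
\begin{equation}\label{eq:rho}
\rho=c_D\Phi+\varphi\ \text{ in each piece }D,\qquad\rho=g(x)\Phi\ \text{ elsewhere}.
\end{equation}
The function $\rho\ge0$ belongs to $H^1(\Omega^\ext)$ and vanishes on the cut. For $x\in(x_-,x_+)$, let $I_x\subset D$ be the vertical ray that comes from infinity and ends at its first point on $\p\Omega$.

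\begin{lemma}\label{lem:rho}
The bound \eqref{eq:pocket} holds with $\rho$ in place of $\varphi$. For almost every $x\in(x_-,x_+)$ we have $\rho\ge g(x)$ at the endpoint of $I_x$, and
\begin{equation}\label{eq:rays}
\int_{I_x}\rho\Phi\ge\frac{g(x)}{2\gamma}-\frac{|g'(x)|}{10\gamma^2},\qquad
\int_{I_x}\rho^2\ge\frac{g(x)^2}{2\gamma}-\frac{g(x)|g'(x)|}{5\gamma^2}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\Delta\Phi=\gamma^2\Phi$ in $D$, $\p_n\Phi=0$ on the vertical sides and $\p_n\Phi\le\gamma\Phi$ on $\Gamma_D$. Green's formula gives $\gf_D[\rho]-\gf_D[\varphi]=c_D\,\gf_D[\Phi,c_D\Phi+2\varphi]\le0$.

The cut meets no ray $I_x$, since the shortest path from a point of $I_x$ to the level $y=-1$ is vertical. A path from $I_x$ to a side of $D$ must therefore cross all the rays in between, and $d_\pm\ge|x-x_\pm|$ on $I_x$. It follows that $X$ lies between $x$ and $\pi$ on $I_x$. Hence $F\ge f(x)$ and $\lambda(X)\le\lambda(x)$ there. At distance $r$ from the endpoint, the gradient bound for $\varphi$ gives
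\[
\rho\ge c_De^{-\gamma r}+fe^{-\lambda r}=ge^{-\gamma r}-f\cdot(e^{-\gamma r}-e^{-\lambda r}),\qquad\Phi\ge e^{-\gamma r},
\]
with $f,g,\lambda$ evaluated at $x$. Both inequalities in \eqref{eq:rays} now follow from
\[
\int_0^\infty e^{-\gamma r}f\cdot(e^{-\gamma r}-e^{-\lambda r})\dd r=\frac{|g'||\xi|}{2\gamma(\lambda+\gamma)^2}\le\frac{|g'|}{10\gamma^2},
\]
where we used $(\lambda+\gamma)^2\ge3\sqrt3\,\gamma|\xi|$.
\end{proof}

\section{Diagonal and mixed estimates}\label{sec:estimates}

We keep the setting of Section~\ref{sec:pockets} and the relation \eqref{eq:ak}. We assume that $k\ge1.45$, and we choose $\gamma=k+\frac12$. Put
\[
A=|K|-|\Omega|,\qquad A_K=\pi-|K|,\qquad W=\sum_j\int_{P_j}\Phi^2,\qquad M=2a\gamma-\gamma^2-k^2-1.
\]
Thus $A+A_K=\pi(1-R^2)$. By \eqref{eq:beta}, $a\ge k+\frac1{2R}+\frac3{8R(kR+1)}$. This is a convex function of $1/R$, and its tangent at $R=1$ gives
\begin{equation}\label{eq:a}
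a\ge\gamma+\frac3{8(k+1)}+B\Bigl(\frac1R-1\Bigr),\qquad B:=\frac12+\frac{3(2k+1)}{8(k+1)^2}.
\end{equation}
In particular, $a>\gamma$ and $M\ge M_0:=k-\frac3{8(k+1)}$. With $H=2\pi/(2a+1)$ we have
\begin{equation}\label{eq:M}
\frac{M^2H}{M+1}\ge0.883,\qquad M(2B-1)\ge0.63,\qquad MB\ge0.96,\qquad\frac{M^2}\gamma\ge0.86.
\end{equation}
Indeed, each left-hand side increases with $a$. For $a=\gamma+\frac3{8(k+1)}$ it increases with $k$, so it suffices to evaluate it at $k=1.45$, where $M_0=1.2969\ldots$ and $B=0.7436\ldots$.

Let $\hf_K$ be the form $\hf$ with $K$ in place of $\Omega$ and with the same $a$ and $k$. We need the following consequence of the work on convex domains.

\begin{lemma}[{\cite[Lemmas~3.1 and~5.1, Sections~4--6]{KL26}}]\label{lem:KL}
We have $|\int_{\p K}e^{\ii s}\dd\kappa_K|\le A_K$. For every $z\in\C$ there is $u\in H^1(K^\ext)$ with trace $z+e^{\ii s}$ and
\[
\hf_K[u]\le-T(1-|z|)^2-H|z|^2,
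\]
where $T>0$ depends only on $k$ and $R$, and does so continuously.
\end{lemma}

In \cite{KL26} this is proved for smooth convex $K$, with $T=-2\pi(1-R)\int_0^\infty\frac{\eta\eta'}{R+t}\dd t$ and $\eta(t)=K_1(k(R+t))/K_1(kR)$. The area constraint enters that proof only through the inequality $\pi R^2\le|K|$. The coefficient of $-|z|^2$ obtained there is at least $2\pi\int_0^\infty\frac{\eta^2}{1+t}\dd t$. This exceeds $H$, because $\eta\ge e^{-at}$ by \eqref{eq:betaprime}. The trial functions have uniformly bounded and exponentially decaying gradients, so the statement passes to convex polygons by approximation.

\subsection{Pockets of small weight}

\begin{lemma}\label{lem:light}
Suppose that $MW\le0.88$. Continue the function $u$ of Lemma~\ref{lem:KL} into the pockets as $(z+e^{\ii s})\Phi$. Then $\hf[u]\le-T(1-|z|)^2-H|z|^2/300$.
\end{lemma}
\begin{proof}
By the divergence theorem, $\int_{\Gamma_j}|u|^2$ exceeds the integral of $|u|^2$ over the lid by at least $2\gamma\int_{P_j}|u|^2$. Therefore
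\begin{equation}\label{eq:growth}
\hf[u]-\hf_K[u]\le\sum_j\int_{P_j}\Phi^2\bigl(1-(M+1)|z+e^{\ii s}|^2\bigr).
\end{equation}
The bracket is at most $1-(M+1)(1-|z|)^2\le\frac{M+1}M|z|^2$. By \eqref{eq:M}, $W\frac{M+1}M\le\frac{880}{883}H$.
\end{proof}

\subsection{The diagonal estimates for pockets of large weight}
Fix $q\in\p\Omega$, and let $\rho$ be given by \eqref{eq:rho}. Let $\bar x$ be the point of $[0,2\pi]$ nearest to $x$, and put $\omega=(\pi-\bar x)/2$. Our trial functions are
\begin{equation}\label{eq:trials}
u_1=\Phi e^{\ii s},\qquad v=\rho\,e^{\ii(s+\omega)}.
\end{equation}
The function $u_1$ does not depend on $q$. The phase of $v$ jumps only on the cut, where $\rho=0$, so $v\in H^1(\Omega^\ext)$. We compare $v$ with
\[
v_K=g(x)\Phi e^{\ii(s+\omega)}=(e^{\ii s}-e^{\ii s_0})e^{-\gamma t}\in H^1(K^\ext),
\]
which agrees with $v$ outside the pieces.

The computation \eqref{eq:growth} with $z=0$ gives
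\begin{equation}\label{eq:diag1}
\hf[u_1]\le\hf_K[u_1]-MW.
\end{equation}
Since $\gamma^2-k^2=k+\frac14$, a piece $D$ contributes to $\hf[v]$ the amount
\[
\gf_D[\rho]-(a-\gamma)\int_{\Gamma_D}\rho^2-\int_D\Bigl(k+\frac14-|\nabla(x+\omega)|^2\Bigr)\rho^2.
\]
The last bracket is positive, and it equals $k$ on the rays $I_x$. The same formula, applied in the half-strip, gives the contribution to $\hf_K[v_K]$. We have $\int_0^{2\pi}g|g'|\dd x=4$, and at most one piece has $\epsilon_D=1$. Lemma~\ref{lem:rho} therefore yields
\begin{equation}\label{eq:diag2}
\hf[v]\le\hf_K[v_K]+A+\frac{4k}{5\gamma^2}+\frac1{8\gamma^2}.
\end{equation}

\subsection{The off-diagonal form}
In a piece $D$ we have $(-\Delta+k^2)u_1=-(k-\frac34)u_1$ and $v\overline{u_1}=\rho\Phi e^{\ii\omega}$. Write $n=(n_x,n_y)$. Up to integrals over the vertical sides, which are the same for $v$ and $v_K$, Green's formula shows that $D$ contributes to $\Rea\hf[v,u_1]$ the amount
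\[
-\Bigl(k-\frac34\Bigr)\int_D\rho\Phi\cos\omega-\int_{\Gamma_D}(a-\gamma n_y)\rho\Phi\cos\omega+\int_{\Gamma_D}n_x\rho\Phi\sin\omega.
\]
Since $\cos\omega=\sin(\bar x/2)\ge0$, we may restrict the first two integrals to the rays $I_x$ and their endpoints, and apply Lemma~\ref{lem:rho}. The third integral involves only the boundary values $\rho=c_D\Phi+F$. The factor $\sin\omega=\cos(\bar x/2)$ is non-increasing in $x$, and $|\nabla F|\le1$. This integral therefore equals
\[
\int_{P_D}\Phi\,\p_x\bigl((c_D\Phi+F)\sin\omega\bigr)\le\int_{P_D}\Phi.
\]
We sum over the pieces and use $\int_0^{2\pi}|g'|\sin(x/2)\dd x=2$ and the Cauchy--Schwarz inequality. The result is
\begin{equation}\label{eq:mixed}
\Rea\hf[v,u_1]\le\Rea\hf_K[v_K,u_1]+\frac{k-3/4}{5\gamma^2}+\sqrt{AW}.
\end{equation}

\subsection{Negativity along a segment}

\begin{lemma}\label{lem:heavy}
If $MW\ge0.88$, then $\gamma\,\hf[v+\delta u_1]\le-(1+\delta)^2/50$ for all $\delta\ge0$ and all $q\in\p\Omega$.
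\end{lemma}
\begin{proof}
For a function $h$ on $\p K$, integration over the half-strips and sectors outside $K$ gives
\[
\hf_K[he^{-\gamma t}]=\frac1{2\gamma}\int|h'|^2\dd s+\Bigl(\frac{\gamma^2+k^2}{2\gamma}-a\Bigr)\int|h|^2\dd s+\frac{\gamma^2+k^2}{4\gamma^2}\int|h|^2\dd\kappa_K.
\]
Take $h=(1+\delta)e^{\ii s}-e^{\ii s_0}$ and put $L=2+2\delta+\delta^2$. The last coefficient is less than $\frac12$, so the first assertion of Lemma~\ref{lem:KL} implies
\[
\hf_K[v_K+\delta u_1]\le-\frac\pi\gamma+2\pi L\Bigl(\gamma+\frac3{8\gamma}+\frac1{16\gamma^2}-a\Bigr)+(1+\delta)A_K.
\]
We insert \eqref{eq:a} and use
\[
2\pi\Bigl(\frac1R-1\Bigr)\ge A_K+A+\frac{3A^2}{4\pi},\qquad BL\ge1+\delta.
\]
This removes $A_K$. Adding \eqref{eq:diag1}--\eqref{eq:mixed}, we arrive at
\[
\gamma\,\hf[v+\delta u_1]\le\Bigl(2E-\pi+\frac45-\frac{11}{40\gamma}\Bigr)+\Bigl(2E+\frac25-\frac1{2\gamma}\Bigr)\delta+E\delta^2+\gamma Z,
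\]
where
\[
E=\frac{3\pi}{8\gamma+4}+\frac\pi{8\gamma},\qquad Z=2\delta\sqrt{AW}-\delta^2MW-QA-\frac{3A^2}{4\pi},\qquad Q=BL-1.
\]
The three coefficients of the polynomial in $\delta$ decrease with $\gamma$. Evaluating them at $\gamma=1.95$ gives
\begin{equation}\label{eq:poly}
\gamma\,\hf[v+\delta u_1]\le-1.11+1.51\delta+0.69\delta^2+\gamma Z.
\end{equation}
By \eqref{eq:M}, $MQ\ge0.63+0.96(2\delta+\delta^2)\ge3.47\delta$.

If $\delta\le\frac15$, we maximize $Z$ first over $W$ and then over $A$:
\[
\gamma Z\le\gamma\Bigl(\frac{0.37A}M-\frac{3A^2}{4\pi}\Bigr)\le\frac{\pi(0.37)^2\gamma}{3M^2}<0.17.
\]
The right-hand side of \eqref{eq:poly} is then less than $-0.6$. If $\delta\ge\frac15$, then $MQ>1$, and maximization over $A$ gives
\[
\gamma Z\le-\gamma MW\delta^2\Bigl(1-\frac1{MQ}\Bigr)\le-1.71\delta^2+0.5\delta.
\]
The right-hand side of \eqref{eq:poly} is then at most $-1.11+2.01\delta-1.02\delta^2$. Adding $(1+\delta)^2/50$ gives $-1.09+2.05\delta-\delta^2$, which has negative discriminant.
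\end{proof}

\section{Completion of the proof}\label{sec:proof}

\begin{proposition}\label{prop:polygon}
Let $\Omega$ be a simple polygon whose convex hull has perimeter $2\pi$, and let $k\ge1.45$. Then $\mu_2\le a-\eps_0/|\p\Omega|$, where $\eps_0>0$ is a continuous function of $k$ and $R\in(0,1)$ alone.
\end{proposition}
\begin{proof}
Note that $\Phi\le e^{\pi\gamma}$ and $\rho\le2e^{\pi\gamma}$. If $MW\le0.88$, choose $z$ so that the function of Lemma~\ref{lem:light} satisfies $\int_{\p\Omega}u\psi=0$. Then $|z|\le1$, and \eqref{eq:criterion} gives the claim.

Now let $MW>0.88$. For $q\in\p\Omega$ and $\tau\in[0,2]$ define
\[
u_{q,\tau}=\begin{cases}-\rho\exp\bigl(\ii s_0+\ii\tau(x+\omega-\pi)\bigr),&0\le\tau\le1,\\(2-\tau)v+(\tau-1)u_1,&1\le\tau\le2.\end{cases}
\]
Both formulas give $v$ at $\tau=1$. For $\tau\le1$ we have $|u_{q,\tau}|=|v|$ and $|\nabla u_{q,\tau}|\le|\nabla v|$. By Lemma~\ref{lem:heavy}, $\hf[u_{q,\tau}]\le-1/(50\gamma)$ for all $q$ and $\tau$.

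The traces of these functions are explicit, because $\rho=c_D\Phi+f(X)$ on $\Gamma_D$. They are uniformly bounded. The cut depends continuously on $q$, and a boundary point $q'$ passes from one side of it to the other only at $q=q'$. The trace at $q'$ is therefore continuous in $(q,\tau)$ for $q\ne q'$. By dominated convergence,
\[
\Xi(q,\tau)=\int_{\p\Omega}u_{q,\tau}\,\psi
\]
is continuous on $\p\Omega\times[0,2]$. The loop $\Xi(\cdot,0)$ is a positive multiple of $-e^{\ii s_0(\cdot)}$, so it winds once around the origin. The loop $\Xi(\cdot,2)$ is constant. Hence $\Xi$ has a zero, and we apply \eqref{eq:criterion} to the corresponding function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:disk}, we may assume that $\alpha<-1/R$ and that $\Omega$ is not a disk, and we must show that $\mu_2<a$. Rescale so that the convex hull $K$ has perimeter $2\pi$. Then $R<1$ by the isoperimetric inequality. The capacity of $K$ is the mean value on the unit circle of the derivative of its exterior conformal map, so it is at most $|\p K|/2\pi=1$. By monotonicity of capacity, $c\le1$.

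If $k\le1.45$, Proposition~\ref{prop:moderate} applies. If $k>1.45$, take polygons $\Omega_i$ inscribed in $\p\Omega$ with mesh tending to zero. They are images of $\Omega$ under bi-Lipschitz maps of the plane whose constants tend to one. Thus, for fixed $k$, their eigenvalues $\mu_2$ converge to that of $\Omega$. Their areas, their perimeters and the perimeters of their hulls converge as well. Apply Proposition~\ref{prop:polygon} to the $\Omega_i$, rescaled by factors tending to one. In the limit we get $\mu_2\le a-\eps_0(k,R)/|\p\Omega|<a$.
\end{proof}

\begin{remark}[Holes and inclusion]
The function $R\mapsto\lambda_2^\alpha(\cB_R^\ext)$ is non-increasing \cite[Proposition~2.4]{KL24}. Filling the holes of a connected smooth domain increases its area and removes components from its exterior, which cannot decrease $\lambda_2^\alpha$. Hence \eqref{eq:main} holds for every bounded connected smooth $\Omega$ with $|\Omega|\ge|\cB_R|$. In particular, it holds whenever such a domain contains $\cB_R$. This monotonicity was proved in \cite{KL24} for strictly star-shaped, centrally symmetric domains, and it was asked there whether those hypotheses are needed. They are not.
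\end{remark}

\begin{remark}[Connectedness is necessary]
Let $\Omega$ consist of two disks of radius $R'=R/\sqrt2$. As they move apart, $\mu_2$ tends to $kK_1(kR')/K_0(kR')=k+\frac1{2R'}+O(k^{-1})$. For large $k$ this exceeds $a=k+\frac1{2R}+O(k^{-1})$, so \eqref{eq:main} fails.
\end{remark}

\begin{remark}[The role of the area constraint]
The cost $A$ in \eqref{eq:diag2} is paid by the term $BLA$ that comes from \eqref{eq:a}. For $\delta=0$ we have $BL\to1$ as $k\to\infty$, so the argument needs the coefficient $1$ in front of $|P_D|$ in \eqref{eq:pocket}. A perimeter constraint provides no such term, and we make no claim about part (b) of \cite[Conjecture~1.2]{KL24}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bossel} M.-H.~Bossel, \emph{Membranes \'elastiquement li\'ees: extension du th\'eor\`eme de Rayleigh--Faber--Krahn et de l'in\'egalit\'e de Cheeger}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{302} (1986), 47--50.

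\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem{BGGLP} L.~Bundrock, A.~Girouard, D.~S.~Grebenkov, M.~Levitin and I.~Polterovich, \emph{The exterior Steklov problem for Euclidean domains}, arXiv preprint.

\bibitem{Carleman} T.~Carleman, \emph{Zur Theorie der Minimalfl\"achen}, Math. Z. \textbf{9} (1921), 154--160.

\bibitem{Daners} D.~Daners, \emph{A Faber--Krahn inequality for Robin problems in any space dimension}, Math. Ann. \textbf{335} (2006), 767--785.

\bibitem{DK} D.~Daners and J.~B.~Kennedy, \emph{On the asymptotic behaviour of the eigenvalues of a Robin problem}, Differential Integral Equations \textbf{23} (2010), 659--669.

\bibitem{EL22} P.~Exner and V.~Lotoreichik, \emph{Spectral optimization for Robin Laplacian on domains admitting parallel coordinates}, Math. Nachr. \textbf{295} (2022), 1163--1173.

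\bibitem{FK} P.~Freitas and D.~Krej\v{c}i\v{r}\'{\i}k, \emph{The first Robin eigenvalue with negative boundary parameter}, Adv. Math. \textbf{280} (2015), 322--339.

\bibitem{FLS} P.~Freitas and R.~S.~Laugesen, \emph{From Steklov to Neumann and beyond, via Robin: the Szeg\H{o} way}, Canad. J. Math. \textbf{72} (2020), 1024--1043.

\bibitem{FLW} P.~Freitas and R.~S.~Laugesen, \emph{From Neumann to Steklov and beyond, via Robin: the Weinberger way}, Amer. J. Math. \textbf{143} (2021), 969--994.

\bibitem{GS} T.~Giorgi and R.~Smits, \emph{Eigenvalue estimates and critical temperature in zero fields for enhanced surface superconductivity}, Z. Angew. Math. Phys. \textbf{58} (2007), 224--245.

\bibitem{Hartman} P.~Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. \textbf{86} (1964), 705--727.

\bibitem{Hersch} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A \textbf{270} (1970), 1645--1648.

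\bibitem{JK} W.~Jin and R.~V.~Kohn, \emph{Singular perturbation and the energy of folds}, J. Nonlinear Sci. \textbf{10} (2000), 355--390.

\bibitem{KL18} D.~Krej\v{c}i\v{r}\'{\i}k and V.~Lotoreichik, \emph{Optimisation of the lowest Robin eigenvalue in the exterior of a compact set}, J. Convex Anal. \textbf{25} (2018), 319--337.

\bibitem{KL20} D.~Krej\v{c}i\v{r}\'{\i}k and V.~Lotoreichik, \emph{Optimisation of the lowest Robin eigenvalue in the exterior of a compact set, II: non-convex domains and higher dimensions}, Potential Anal. \textbf{52} (2020), 601--614.

\bibitem{KL24} D.~Krej\v{c}i\v{r}\'{\i}k and V.~Lotoreichik, \emph{Optimisation and monotonicity of the second Robin eigenvalue on a planar exterior domain}, Calc. Var. Partial Differential Equations \textbf{63} (2024); arXiv:2307.14286.

\bibitem{KL26} D.~Krej\v{c}i\v{r}\'{\i}k and V.~Lotoreichik, \emph{Optimization of the second Robin eigenvalue on a planar exterior domain under fixed area constraint}, arXiv:2610.34320 (2026).

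\bibitem{PP} K.~Pankrashkin and N.~Popoff, \emph{An effective Hamiltonian for the eigenvalue asymptotics of the Robin Laplacian with a large parameter}, J. Math. Pures Appl. \textbf{106} (2016), 615--650.

\bibitem{PW} L.~E.~Payne and H.~F.~Weinberger, \emph{Some isoperimetric inequalities for membrane frequencies and torsional rigidity}, J. Math. Anal. Appl. \textbf{2} (1961), 210--216.

\bibitem{Varadhan} S.~R.~S.~Varadhan, \emph{On the behavior of the fundamental solution of the heat equation with variable coefficients}, Comm. Pure Appl. Math. \textbf{20} (1967), 431--455.

\bibitem{Weinstock} R.~Weinstock, \emph{Inequalities for a classical eigenvalue problem}, J. Rational Mech. Anal. \textbf{3} (1954), 745--753.

\end{thebibliography}
\end{document}
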